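\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\halpha}{\widehat{\alpha}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\distr}{\stackrel{\mathcal L}{\longrightarrow}}
\newcommand{\distre}{\stackrel{\mathcal L}{=}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}
\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large Short proofs of limit theorems for the maximum likelihood}\\[2mm]
{\bfseries\Large estimator of a time inhomogeneous diffusion}
\end{center}
\begin{center}
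Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider the SDE $\dd X_t=\alpha b(t)X_t\,\dd t+\sigma(t)\,\dd B_t$, $t\in[0,T)$, where $T\in(0,\infty]$. Barczy and Pap found conditions under which the error of the maximum likelihood estimator of $\alpha$, multiplied by the square root of the Fisher information, converges in law to $\pm2^{-1/2}\int_0^1W_s\,\dd W_s\big/\int_0^1W_s^2\,\dd s$ as $t\uparrow T$. We give a short proof of this theorem. The integrand of the score is compared in $L^2$ with another integrand, for which the limit law holds exactly at every time. The same comparison gives their Cauchy limit theorem without a martingale central limit theorem.

We then prove their extension to a drift with a sublinear perturbation, for which one further pathwise estimate suffices. No hypothesis is added to any of the three theorems.
\end{abstract}

\section{Introduction}

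The maximum likelihood estimator (MLE) of a drift parameter need not be asymptotically normal when the observed diffusion is not ergodic. The standard example is the Ornstein--Uhlenbeck process $\dd X_t=\alpha X_t\,\dd t+\dd B_t$, $X_0=0$. Here the limit law is normal for $\alpha<0$, Cauchy for $\alpha>0$, and of Dickey--Fuller type for $\alpha=0$. For background on drift estimation see Feigin \cite{Fei}, Liptser and Shiryaev \cite{LipShi} and Kutoyants \cite{Kut}.

Fix $T\in(0,\infty]$ and continuous functions $b:[0,T)\to\RR$ and $\sigma:[0,T)\to(0,\infty)$. We are concerned with the stochastic differential equation (SDE)
\begin{equation}\label{SDE_Y}
 \dd Y_t=\alpha b(t)a(Y_t)\,\dd t+\sigma(t)\,\dd B_t,\qquad t\in[0,T),\qquad Y_0=0,
\end{equation}
in which $B$ is a standard Wiener process, the function $a$ is known, and $\alpha\in\RR$ is to be estimated. Its linear case is
\begin{equation}\label{SDE_X}
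 \dd X_t=\alpha b(t)X_t\,\dd t+\sigma(t)\,\dd B_t,\qquad t\in[0,T),\qquad X_0=0.
\end{equation}

For $T=\infty$ and $\sigma\equiv1$, Luschgy \cite[Section 4.2]{Lus1} obtained normal and Cauchy limits in the model \eqref{SDE_X}, and Dietz and Kutoyants \cite{DieKut} treated sublinear perturbations of the explosive Ornstein--Uhlenbeck process. The main result of Barczy and Pap \cite{BarPap} is a Dickey--Fuller type limit for general $T$, $b$ and $\sigma$. They prove it first for \eqref{SDE_X} and then for \eqref{SDE_Y} with $a(x)=x+O(1+|x|^\gamma)$, $\gamma\in[0,1)$. These are their Theorems 2.5 and 4.3 (we use the numbering of the arXiv version). They also extend Luschgy's Cauchy limit theorem. In \cite{BarPap2} they derive the Dickey--Fuller law a second way, from an explicit Laplace transform, but only for \eqref{SDE_X} and only when $b$ and $\sigma$ are linked by a differential equation. We know of no proof of the general statements other than the one in \cite{BarPap}.

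Section \ref{Sec_linear} deals with the linear equation. The normalized error of the MLE is a functional of a single adapted process, the integrand of the score. Lemma \ref{comparison} says that a relatively small $L^2$ change of this integrand does not affect the limit. Replacing one deterministic factor of the integrand by its limit then gives the Dickey--Fuller law, see Theorem \ref{DF_linear}. The proof in \cite{BarPap} instead time-changes the score itself. This produces integrals whose weights and endpoints both vary with $t$, and four convergences have to be established. In our proof the whole error is one deterministic integral, and no stochastic integral is time-changed. Freezing the random factor of the integrand gives the Cauchy law, see Theorem \ref{Cauchy}. For this \cite{BarPap} relies on the martingale limit theorem of van Zanten \cite{Zan}.

Section \ref{Sec_perturbed} deals with the perturbed equation, see Theorem \ref{DF_perturbed}. The original argument involves six remainder terms, a generalized Gr\"onwall inequality, three cases for the sign of $\alpha$, and a separate lemma on the existence of the MLE. Here there is one remainder, controlled by an inequality of the form $z\leq m+Kz^\gamma$. All signs are handled together, and the existence of the MLE comes out of Lemma \ref{comparison}.

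The probabilistic tools are It\^o's formula, It\^o's isometry and Doob's $L^2$ inequality (see \cite{KarShr}), together with Slutsky's lemma and the portmanteau and continuous mapping theorems (see \cite[Chapter 2]{Vaart}). No result of \cite{BarPap} is used. That paper also contains a normal limit theorem, for whose proof it refers to \cite{Lus1}, and a consistency statement. We do not revisit these.

\section{The linear time inhomogeneous SDE}\label{Sec_linear}

We work with the augmented filtration of $B$, and we fix the true value $\alpha$. For a progressively measurable process $h$ and $t\in(0,T)$, put
\[
 \|h\|_t:=\left(\EE\int_0^th_s^2\,\dd s\right)^{1/2},\qquad
 V_t(h):=\left(\int_0^th_s\,\dd B_s,\ \Big(\int_0^th_s^2\,\dd s\Big)^{1/2}\right),
\]
the latter whenever $\|h\|_t<\infty$.

By Girsanov's theorem (see \cite[Chapter 7]{LipShi}), the log-likelihood of $(X_s)_{s\in[0,t]}$ is quadratic in the parameter, and the MLE is
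\[
 \halpha_t^X=\frac{\int_0^tb(s)\sigma(s)^{-2}X_s\,\dd X_s}{\int_0^tb(s)^2\sigma(s)^{-2}X_s^2\,\dd s}.
\]
In terms of $h^X_s:=b(s)X_s/\sigma(s)$, its error and the Fisher information are
\begin{equation}\label{error}
 \halpha_t^X-\alpha=\frac{\int_0^th^X_s\,\dd B_s}{\int_0^t(h^X_s)^2\,\dd s},
 \qquad I_X(t)=\|h^X\|_t^2 .
\end{equation}
Throughout, such a ratio may be given any value on the event where its denominator vanishes. We write $\distr$ and $\distre$ for convergence and equality in law.

All three limit theorems will be read off from the following lemma.

\begin{Lem}\label{comparison}
Let $h$ be progressively measurable, and let $(\xi,\eta)$ be a random vector with $\PP(\eta>0)=1$. Suppose that for each $t$ close to $T$ there is a progressively measurable process $k$, possibly depending on $t$, such that $0<\|k\|_t<\infty$ and
\[
 \text{\rm(i)}\quad\frac{V_t(k)}{\|k\|_t}\distre(\xi,\eta),
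 \qquad\qquad
 \text{\rm(ii)}\quad\lim_{t\uparrow T}\frac{\|h-k\|_t}{\|k\|_t}=0 .
\]
Then, almost surely, $\int_0^th_s^2\,\dd s>0$ for all $t$ sufficiently close to $T$, and
\[
 \|h\|_t\,\frac{\int_0^th_s\,\dd B_s}{\int_0^th_s^2\,\dd s}\distr\frac{\xi}{\eta^2}
 \qquad\text{as } t\uparrow T.
\]
\end{Lem}

\noindent{\bf Proof.}
It\^o's isometry in the first coordinate and the triangle inequality of $L^2[0,t]$ in the second give
\[
 \EE\,|V_t(h)-V_t(k)|^2\leq2\|h-k\|_t^2 .
\]
Also, (ii) implies $\|h\|_t/\|k\|_t\to1$. So by (i), (ii) and Slutsky's lemma,
\begin{equation}\label{joint}
 V_t(h)/\|h\|_t\distr(\xi,\eta)\qquad\text{as } t\uparrow T.
\end{equation}
The events $\{\int_0^th_s^2\,\dd s=0\}$ decrease in $t$, and their probabilities tend to $0$ by \eqref{joint} and the portmanteau theorem. This proves the first claim. For the second, apply to \eqref{joint} the map $(x,y)\mapsto x/y^2$, which is continuous on $\{y>0\}$.
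\proofend

To use the lemma we factorize $h^X$. For $t\in[0,T)$ let
\begin{gather*}
 g(t):=\exp\left\{\alpha\int_0^tb(s)\,\dd s\right\},\qquad
 \rho(t):=\frac{\sigma(t)}{g(t)},\qquad
 c(t):=\frac{b(t)}{\rho(t)^2},\\
 M_t:=\int_0^t\rho(s)\,\dd B_s,\qquad v(t):=\EE M_t^2=\int_0^t\rho(s)^2\,\dd s .
\end{gather*}
The function $v$ is continuous and strictly increasing. The solution of \eqref{SDE_X} is $X=gM$, and therefore
\begin{equation}\label{factor}
 h^X=c\rho M,\qquad I_X(t)=\int_0^tc(s)^2v(s)\,\dd v(s).
\end{equation}

The next statement is Theorem 2.5 of \cite{BarPap}.

\begin{Thm}\label{DF_linear}
Assume that
\begin{gather}
 \lim_{t\uparrow T}I_X(t)=\infty,\label{cond_I}\\
 \lim_{t\uparrow T}\frac{b(t)}{\sigma(t)^2}\exp\left\{2\alpha\int_0^tb(s)\,\dd s\right\}
 =C\in\RR\setminus\{0\}.\label{cond_C}
\end{gather}
Then, with $W$ a standard Wiener process,
\[
 \sqrt{I_X(t)}\,\big(\halpha^X_t-\alpha\big)\distr
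 \frac{\sign(C)}{\sqrt2}\,\frac{\int_0^1W_s\,\dd W_s}{\int_0^1W_s^2\,\dd s}
 \qquad\text{as } t\uparrow T.
\]
\end{Thm}

\noindent{\bf Proof.}
Condition \eqref{cond_C} says that $c(t)\to C$. Hence the continuous function $c$ is bounded, and \eqref{factor} and \eqref{cond_I} force $v(t)\to\infty$. Take
\begin{equation}\label{def_k}
 k:=C\rho M,\qquad\text{so that}\qquad\|k\|_t=|C|\,v(t)/\sqrt2 .
\end{equation}
Condition (ii) of Lemma \ref{comparison} holds because
\begin{equation}\label{distance}
 \|h^X-k\|_t^2=\int_0^t(c(s)-C)^2\,v(s)\,\dd v(s)=o\big(v(t)^2\big).
\end{equation}
Indeed, if $(c-C)^2\leq\varepsilon$ near $T$, the integral is at most a constant plus $\varepsilon v(t)^2/2$.

To check (i), fix $t$ and define $(W_u)_{u\in[0,1]}$ by $M_s=\sqrt{v(t)}\,W_{v(s)/v(t)}$, $s\in[0,t]$. This is a continuous centered Gaussian process with covariance $\min(u,u')$, so it is a standard Wiener process. It\^o's formula and the substitution $u=v(s)/v(t)$ give, respectively,
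\begin{align*}
 \int_0^tk_s\,\dd B_s&=\frac C2\big(M_t^2-v(t)\big)=Cv(t)\,\frac{W_1^2-1}{2}=Cv(t)\int_0^1W_u\,\dd W_u,\\
 \int_0^tk_s^2\,\dd s&=C^2\int_0^tM_s^2\,\dd v(s)=C^2v(t)^2\int_0^1W_u^2\,\dd u .
\end{align*}
Thus (i) holds with $\xi=\sqrt2\,\sign(C)\int_0^1W_u\,\dd W_u$ and $\eta=\big(2\int_0^1W_u^2\,\dd u\big)^{1/2}$, which is almost surely positive. The theorem follows from Lemma \ref{comparison} and \eqref{error}.
\proofend

The martingale $M$ and its representation as a rescaled Wiener process also underlie the proof in \cite{BarPap}, whose authors acknowledge ideas from a special case due to Luschgy \cite[Example 8.1]{Lus2}. The exact law for constant $c$, which is in essence our condition (i), was obtained for $\alpha\ne0$ and $\int_0^T\sigma(s)^2\,\dd s<\infty$ in \cite{BarPap2}. The saving here comes from replacing $c$ by $C$ before any change of time, so that the stochastic integral can be evaluated.

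We turn to the case of bounded $v$, which is Theorem 2.8 of \cite{BarPap}. It is not needed in Section \ref{Sec_perturbed}.

\begin{Thm}\label{Cauchy}
Assume \eqref{cond_I} and
\[
 v(T):=\int_0^T\sigma(s)^2\exp\left\{-2\alpha\int_0^sb(w)\,\dd w\right\}\dd s<\infty .
\]
Then $\sqrt{I_X(t)}\,\big(\halpha^X_t-\alpha\big)$ converges in law to the standard Cauchy distribution as $t\uparrow T$.
\end{Thm}

\noindent{\bf Proof.}
When $I_X(t)>1$, choose by continuity $u=u(t)\in(0,t)$ with $I_X(u)=\sqrt{I_X(t)}$. As $t\uparrow T$ we have $I_X(u)\to\infty$, and hence $u\to T$. Freeze $M$ at time $u$, that is, put
\[
 k_s:=c(s)\rho(s)M_u\mathbf 1_{(u,t]}(s),\qquad q:=\int_u^tc(s)^2\,\dd v(s).
\]
Then $\|k\|_t^2=v(u)q$, and $q>0$ because $I_X(u)<I_X(t)$. The variables $N_1:=M_u/\sqrt{v(u)}$ and $N_2:=q^{-1/2}\int_u^tc(s)\rho(s)\,\dd B_s$ are independent and standard normal, and $V_t(k)/\|k\|_t=(N_1N_2,|N_1|)$. This is (i). Moreover, by \eqref{factor},
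\begin{align*}
 \|h^X-k\|_t^2&=I_X(u)+\int_u^tc(s)^2\big(v(s)-v(u)\big)\,\dd v(s)\\
 &\leq\sqrt{I_X(t)}+\left(1-\frac{v(u)}{v(T)}\right)I_X(t)=o\big(\|h^X\|_t^2\big).
\end{align*}
Hence $\|k\|_t/\|h^X\|_t\to1$, and (ii) holds. By Lemma \ref{comparison} the limit law is that of $N_2/N_1$, which is standard Cauchy.
\proofend

Splitting the noise into independent early and late parts is a classical device for explosive autoregressions, see Anderson \cite{And}.

\begin{Rem}
Applying $(x,y)\mapsto x/y$ to \eqref{joint} shows that, in both theorems,
\[
 \left(\int_0^t(h^X_s)^2\,\dd s\right)^{1/2}\big(\halpha_t^X-\alpha\big)\distr\frac\xi\eta\qquad\text{as } t\uparrow T.
\]
In Theorem \ref{Cauchy} this limit is $\sign(N_1)N_2$, a standard normal variable. This recovers Corollary 2.10 of \cite{BarPap}.
\end{Rem}

\section{A sublinear perturbation of the drift}\label{Sec_perturbed}

Now let $a(x)=x+r(x)$, where $r:\RR\to\RR$ is Lipschitz continuous and
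\[
 |r(x)|\leq L(1+|x|^\gamma),\qquad x\in\RR,
\]
for some $L\geq0$ and $\gamma\in[0,1)$. The Lipschitz condition gives \eqref{SDE_Y} a unique strong solution $Y$, with continuous paths, and it plays no further role. With $h^Y_s:=b(s)a(Y_s)/\sigma(s)$, the MLE based on $(Y_s)_{s\in[0,t]}$ and the Fisher information satisfy, as in \eqref{error},
\begin{equation}\label{error_Y}
 \halpha_t^Y-\alpha=\frac{\int_0^th^Y_s\,\dd B_s}{\int_0^t(h^Y_s)^2\,\dd s},
 \qquad I_Y(t)=\|h^Y\|_t^2 .
\end{equation}
The MLE exists and is unique when this denominator is positive. We keep the notation $g$, $\rho$, $c$, $M$, $v$ of Section \ref{Sec_linear}. Since $b/\sigma=c\rho/g$,
\begin{equation}\label{def_R}
 h^Y-h^X=c\rho R,\qquad\text{where}\qquad R_t:=\frac{a(Y_t)}{g(t)}-M_t .
\end{equation}

The next statement is Theorem 4.3 of \cite{BarPap}.

\begin{Thm}\label{DF_perturbed}
Assume \eqref{cond_I} and \eqref{cond_C}, and let $\alpha=0$ or $\sign(\alpha)=\sign(C)$. Then, almost surely, $\halpha_t^Y$ exists for all $t$ sufficiently close to $T$, and
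\[
 \sqrt{I_Y(t)}\,\big(\halpha^Y_t-\alpha\big)\distr
 \frac{\sign(C)}{\sqrt2}\,\frac{\int_0^1W_s\,\dd W_s}{\int_0^1W_s^2\,\dd s}
 \qquad\text{as } t\uparrow T.
\]
\end{Thm}

The proof rests on the fact that $R$ is of lower order than $M$.

\begin{Lem}\label{remainder}
If $\alpha b\geq0$ on some interval $[t_1,T)$, then there is a constant $K$ such that $\EE R_t^2\leq K(1+v(t))^\gamma$ for all $t\in[0,T)$.
\end{Lem}

\noindent{\bf Proof.}
Since $g'=\alpha bg$, the function $g$ is nondecreasing on $[t_1,T)$, and so $\int_{t_1}^Tg'(s)g(s)^{\gamma-2}\,\dd s\leq g(t_1)^{\gamma-1}/(1-\gamma)$. Together with continuity on $[0,t_1]$, this gives
\begin{equation}\label{g_bounds}
 \inf_{[0,T)}g>0,\qquad\int_0^T|g'(s)|\,g(s)^{\gamma-2}\,\dd s<\infty .
\end{equation}
By It\^o's formula and \eqref{SDE_Y},
\begin{equation}\label{variation}
 \frac Yg=M+D,\qquad R=D+\frac{r(Y)}g,\qquad\text{where}\qquad
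 D_t:=\int_0^t\frac{g'(s)}{g(s)^2}\,r(Y_s)\,\dd s .
\end{equation}
Put $Z_t:=1+\max_{s\leq t}|Y_s|/g(s)$ and $M_t^*:=\max_{s\leq t}|M_s|$. Below, $K_1,K_2,K_3$ are nonrandom constants that do not depend on $s$ or $t$. For $s\leq t$, the first part of \eqref{g_bounds} and $Z_t\geq1$ give
\[
 |r(Y_s)|\leq L\big(1+g(s)^\gamma Z_t^\gamma\big)\leq K_1g(s)^\gamma Z_t^\gamma .
\]
Using both parts of \eqref{g_bounds}, we obtain
\begin{equation}\label{key}
 |D_s|+\frac{|r(Y_s)|}{g(s)}\leq K_2Z_t^\gamma,\qquad s\leq t .
\end{equation}
By \eqref{variation} and \eqref{key}, and because $\gamma<1$,
\[
 Z_t\leq1+M_t^*+K_2Z_t^\gamma\leq M_t^*+\tfrac12Z_t+K_3 .
\]
As $Z_t$ is finite, $Z_t\leq2(M_t^*+K_3)$. Doob's inequality $\EE(M_t^*)^2\leq4v(t)$ then yields $\EE Z_t^2\leq32v(t)+8K_3^2$. Finally, $|R_t|\leq K_2Z_t^\gamma$ by \eqref{variation} and \eqref{key}, so Jensen's inequality gives $\EE R_t^2\leq K_2^2(\EE Z_t^2)^\gamma$.
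\proofend

\noindent{\bf Proof of Theorem \ref{DF_perturbed}.}
By \eqref{cond_C}, $b$ has the sign of $C$ near $T$, so Lemma \ref{remainder} applies. We saw in the proof of Theorem \ref{DF_linear} that $c$ is bounded and $v(t)\to\infty$. Hence, by \eqref{def_R},
\[
 \|h^Y-h^X\|_t^2=\int_0^tc(s)^2\,\EE R_s^2\,\dd v(s)=O\big(v(t)^{1+\gamma}\big)=o\big(v(t)^2\big).
\]
With \eqref{distance} and the triangle inequality, this shows that $h^Y$ and the process $k$ of \eqref{def_k} satisfy condition (ii) of Lemma \ref{comparison}. Condition (i) has already been checked for this $k$. Both assertions follow from that lemma and \eqref{error_Y}.
\proofend

The representation of $Y/g$ in \eqref{variation} and the finiteness of the integral in \eqref{g_bounds} appear in \cite{BarPap} as well. There $|z|^\gamma$ is bounded by $1+|z|$, which leads to a linear integral inequality and so to Gr\"onwall's lemma. Keeping the exponent $\gamma$ and passing to the running maximum makes that step unnecessary.

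\begin{Rem}
The sign condition in Theorem \ref{DF_perturbed} cannot simply be omitted. To see this we adapt an example of Dietz and Kutoyants \cite[Remark 3.1]{DieKut}, which is also discussed in \cite[Remark 4.2]{BarPap}. Let $T=1$, $\sigma\equiv1$, $b(t)=-1/(1-t)$ and $\alpha=1/2$. Then $c\equiv-1$ and $v(t)=-\ln(1-t)$, so \eqref{cond_I} and \eqref{cond_C} hold with $C=-1$. Take $r(x)=-\max\{-1,\min\{x,1\}\}$, so that $a$ vanishes on $[-1,1]$. The event $\{\max_{s\leq1}|B_s|<1\}$ has positive probability, and on it $Y=B$ and $h^Y\equiv0$. On this event the likelihood does not depend on the parameter, and the MLE is undefined for every $t<1$.
\end{Rem}

\end{document}
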